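\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\e}{\mathbf{e}}

\title[Fewnomial systems and exponential curves]{Fewnomial systems of fixed codimension and exponential curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider real systems of $n$ equations in $n$ variables with $n+k+1$ monomials, where $k$ is fixed and $n$ is large. The best constructions so far have $\binom{n+k}{k}$ positive solutions, and this number is the maximum when $k=1$. We prove that for every $k\geq 2$ it is not the maximum, even to leading order. For instance, $n+3$ monomials allow $(\frac{25}{48}-o(1))n^2$ positive solutions. We obtain the corresponding result for real solutions, for every value of the rank modulo $2$ of the support. The systems are glued from exponential curves placed around a hexagon.
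\end{abstract}
\maketitle

\section*{Introduction and statement of the main results}

A system of $n$ equations in $n$ variables has support $\calA\subset\Z^n$ if its equations are real linear combinations of the monomials $x^w$, $w\in\calA$. We assume that $0\in\calA$, write $|\calA|=n+k+1$, and call $k$ the {\it codimension}. A solution in $(\R^*)^n$ is {\it non degenerate} if the Jacobian matrix is invertible there, and {\it positive} if it lies in $\R_{>0}^n$. Let $\Xi_{n,k}$ be the largest possible number of non degenerate positive solutions. It is finite by Khovanskii's theorem~\cite{Kh}, and to find it is the central problem of fewnomial theory.

Descartes' rule gives $\Xi_{1,k}=k+1$, and Bihan~\cite{Bi1} proved that $\Xi_{n,1}=n+1$. Bihan and Sottile~\cite{BS} obtained $\Xi_{n,k}\leq \frac{e^2+3}{4}2^{\binom k2}n^k$. Wang and Wang~\cite{WW} lowered the first factor to $\frac32$ for $n\geq2$, and proved that $\Xi_{2,2}=8$. For fixed $k$, the order $n^k$ is attained by products of systems of codimension one~\cite{BRS}, so the question is the coefficient of $n^k$. After further constructions in \cite{BSS,EH}, the inequality
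$$\Xi_{n,k}\geq\binom{n+k}{k}$$
was proved independently in~\cite{Bi2} and~\cite{WW}. It is an equality when $n=1$ or $k=1$, and it gives the coefficient $1/k!$, the best known. One may ask whether examples such as $\Xi_{2,2}=8$ affect only the terms of lower order. We show that the coefficient $1/k!$ is wrong for every $k\geq2$. Put
$$\gamma_k:=1+\frac1{12}\Bigl(1-\frac1k\Bigr)^{k-1}>1+\frac1{12e}.$$

\noindent{\bf Theorem A.}
{\it For every $k\geq2$,
$$\liminf_{n\to\infty}\ \Xi_{n,k}\Big/\binom{n+k}{k}\ \geq\ \gamma_k .$$
In particular, $\Xi_{n,2}\geq\bigl(\frac{25}{48}-o(1)\bigr)n^2$.}
\smallskip

The number of real solutions depends also on the {\it rank modulo $2$} of $\calA$, the dimension of the span of its image in $(\Z/2)^n$. For $0\leq R\leq n$, let $\Xi_{n,k}(R)$ be the largest number of non degenerate solutions in $(\R^*)^n$ when this rank is $R$. We have $\Xi_{n,1}(n)=2n+1$ by~\cite{BeBiS}, and more generally $\Xi_{n,1}(R)=2^{n-R}(n+R+1)$ by~\cite{Bi1}. For fixed $k$, we have $\Xi_{n,k}(n)=O(n^k)$ by~\cite{BaBiS}. Define
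$$D_{n,k}(R):=2^{n-R}\sum_{j=0}^k\binom Rj\binom{n+k-j}{n}.$$
For fixed $k$, this is $2^{n-R}\bigl((n+R)^k/k!+O(n^{k-1})\bigr)$, uniformly in $R$.
\smallskip

\noindent{\bf Theorem B.}
{\it \begin{enumerate}
\item For all $n,k\geq1$ and $0\leq R\leq n$, we have $\Xi_{n,k}(R)\geq D_{n,k}(R)$.
\item For fixed $k\geq2$ and $n\to\infty$, we have, uniformly in $0\leq R\leq n$,
$$\Xi_{n,k}(R)\geq\bigl(\gamma_k-o(1)\bigr)\,D_{n,k}(R).$$
\end{enumerate}}
\smallskip

\noindent For $k=1$, the bound in (1) is the sharp bound of~\cite{Bi1}. Part (1) is an easy consequence of the patchworking in~\cite{Bi2}, see Proposition~\ref{P:patch}. Part (2), which follows from Theorem~\ref{T:main}, is the main result. Theorem A is its case $R=0$, because $\Xi_{n,k}(0)=2^n\,\Xi_{n,k}$. We do not improve the upper bounds, and we do not claim that $\gamma_k$ is optimal: the true coefficient of $n^k$ remains unknown, even for $k=2$.
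\bigskip

Let us describe the proof for $k=2$ and $R=0$. By Gale duality, we have to find many zeros of a map $\sum b_i\log p_i$, where the $p_i$ are about $n$ affine functions on the plane and $b_i\in\R^2$. In a degeneration of Viro type~\cite{St}, this map becomes, on each of finitely many boxes, a sum $\Gamma(z_1)+\Gamma'(z_2)$ of two parametrized curves. We make each curve run many times along an exponential curve $s\mapsto e^sa-sd$. If any two of the exponential curves give four solutions, we recover the coefficient $1/2$. Some pairs give five. The difficulty is that the same vectors $b_i$ must serve in both variables, which tends to create pairs giving only two. We avoid this loss by grouping the $b_i$ differently in the two variables, along the alternate sides of a hexagon.

The pair with five solutions is a limit of pairs of trinomials, so the gain comes from the phenomenon found by Haas~\cite{Ha}, see also~\cite{LRW}. Folded copies of Haas' system were used by Besevic to get the coefficient $5/16$ for $k=2$, as reported in the introduction of~\cite{WW}. Floors with weights of increasing size appear in~\cite{Bi2}.

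Section 1 reduces the problem to logarithmic equations in $k$ variables. Section 2 contains the gluing result. In Section 3, we construct the curves and prove the theorems.

\section{Elimination}

We will often use that finitely many non degenerate zeros of a map persist, and stay non degenerate, under a perturbation which is $C^1$-small near them. We call this {\it persistence}. The next statement is Gale duality~\cite{BS}, with a control of parities added.

\begin{prop}\label{P:gale}
Let $p_1,\dotsc,p_n$ be affine functions on $\R^k$, let $0\leq R\leq n$, and let $U$ be the set of $y\in\R^k_{>0}$ such that $p_i(y)\neq0$ for $i\leq R$ and $p_i(y)>0$ for $i>R$. Suppose that for some $b_1,\dotsc,b_{n+k},c\in\R^k$ the map
\begin{equation}\label{E:Phi}
\Phi(y)=\sum_{i=1}^n b_i\log|p_i(y)|+\sum_{j=1}^k b_{n+j}\log y_j+c
\end{equation}
has $N$ non degenerate zeros in $U$. Then $\Xi_{n,k}(R)\geq2^{n-R}N$.
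\end{prop}

\begin{proof}
We may assume $N\geq1$. Then the $b_i$ span $\R^k$, so that $L=\{\zeta\in\R^{n+k}:\sum\zeta_ib_i+c=0\}$ has dimension $n$. Parametrize it bijectively by $\zeta_i=\langle w_i,\log x\rangle+\kappa_i$, where $x\in\R^n_{>0}$, $w_i\in\R^n$ and $\kappa_i\in\R$. For $\sigma\in\{\pm1\}^R\times\{1\}^{n-R}$, consider the system with real exponents
\begin{equation}\label{E:system}
\sigma_ie^{\kappa_i}x^{w_i}=p_i\bigl(e^{\kappa_{n+1}}x^{w_{n+1}},\dotsc,e^{\kappa_{n+k}}x^{w_{n+k}}\bigr),\qquad i=1,\dotsc,n.
\end{equation}
The part $U_\sigma$ of $U$ where the $p_i$ have signs $\sigma_i$ is embedded in $\R^{n+k}$ by $y\mapsto(\log|p(y)|,\log y)$. Both the positive solutions of~\eqref{E:system} and the zeros of $\Phi$ in $U_\sigma$ correspond to the intersection points of the image with $L$. In both cases, non degeneracy means transversality. So the systems~\eqref{E:system} have at least $N$ non degenerate positive solutions in total.

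For a large integer $D$, choose distinct non zero vectors $W_i\in\Z^n$, at a distance from $Dw_i$ bounded independently of $D$, such that $W_i$ is congruent modulo $2$ to the $i$-th basis vector for $i\leq R$, and to $0$ for $i>R$. The $N$ solutions persist when $w_i$ is replaced by $W_i/D$. Now consider the system in $X\in(\R^*)^n$ obtained from~\eqref{E:system} by deleting $\sigma_i$ and replacing each $x^{w_j}$ by $X^{W_j}$. Its support $\{0,W_1,\dotsc,W_{n+k}\}$ has rank $R$ modulo $2$. On each of the $2^{n-R}$ orthants where $X_1,\dotsc,X_R$ have signs $\sigma_1,\dotsc,\sigma_R$, the substitution $x_j=|X_j|^D$ turns it into the perturbed system~\eqref{E:system}.
\end{proof}

\section{Gluing}

\begin{defi}
A pattern with $r$ floors is a finite set $I$ of indices, where each $i\in I$ has a weight $b_i\in\R^k$ and a floor $g(i)\in\{1,\dotsc,r\}$, together with the following data for each $l=1,\dotsc,k$:
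\begin{itemize}
\item a partition $\calP_l$ of $I$ into packets, each contained in one floor,
\item a pole $t_{il}\in\R^*$ for each $i\in I$, and a vector $v_P\in\R^k$ for each $P\in\calP_l$.
\end{itemize}
An index $i$ is signed if $t_{il}>0$ for some $l$. A box is a sequence $\pi=(P_1,\dotsc,P_k)$ of packets $P_l\in\calP_l$ whose floors are strictly increasing.
\end{defi}

Packets of different partitions are regarded as distinct objects. The {\it curve} of a packet $P\in\calP_l$ is
$$\Gamma_P(z):=v_P\log z+\sum_{i\in P}b_i\log|1-z/t_{il}|,$$
defined for $z>0$ outside the poles. To a box $\pi$ and a vector $c_\pi\in\R^k$, we attach the equation
\begin{equation}\label{E:box}
\Gamma_{P_1}(z_1)+\dotsb+\Gamma_{P_k}(z_k)=c_\pi .
\end{equation}
The point of the next result is that each index costs one monomial although it is used in $k$ curves, and that the vectors $c_\pi$ may be chosen independently of each other.

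\begin{prop}\label{P:glue}
Consider a pattern in which every $\calP_l$ has at most $H$ packets on each floor. Suppose that for each box $\pi$, equation~\eqref{E:box} has $N_\pi$ non degenerate solutions for some $c_\pi$. If $n\geq|I|+kHr+2(Hr)^k$, if $R\leq n$, and if at most $R$ indices are signed, then
$$\Xi_{n,k}(R)\geq2^{n-R}\sum_\pi N_\pi .$$
\end{prop}

\begin{proof}
Give to the packets of each $\calP_l$ distinct integer heights $q(P)$, with $Hg\leq q(P)<H(g+1)$ on floor $g$. Let $q_{il}$ be the height of the packet of $\calP_l$ containing $i$. On $\R^k_{>0}$, put $y_{k+1}=1$ and $Z_l=y_l/y_{l+1}$, so that $y_l=Z_l\cdots Z_k$. For a large parameter $\lambda$, define
$$p_i:=1+\sum_{l=1}^k\ \prod_{j=l}^k f_{ij},\qquad f_{ij}:=-\frac{Z_j}{\lambda^{q_{ij}}t_{ij}} .$$
This is an affine function of $y$. It is positive on $\R^k_{>0}$ unless $i$ is signed.

For a box $\pi=(P_1,\dotsc,P_k)$, we use the coordinates $z$ given by $Z_l=\lambda^{q(P_l)}z_l$. We restrict them to a fixed compact neighbourhood of the $N_\pi$ solutions, on which the curves $\Gamma_{P_l}$ are defined. These regions are pairwise disjoint in the $y$-space for large $\lambda$. All error terms below are in the $C^1$ norm with respect to $z$.

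In the region of $\pi$, the factor $f_{ij}$ has order $\lambda^{e_j}$, with $e_j=q(P_j)-q_{ij}$. The integer $e_j$ is negative if $P_j$ is on a lower floor than $i$, and positive if it is on a higher one. At most one $P_j$ is on the floor of $i$. Thus the sequence $e_1,\dotsc,e_k$ consists of negative terms, then at most one zero, then positive terms. Moreover, $e_j=0$ exactly when $i\in P_j$. Keeping the dominant terms of $p_i$, we get
$$\log|p_i|=\sum_{j:\,e_j>0}\log|f_{ij}|+\sum_{j:\,e_j=0}\log|1-z_j/t_{ij}|+O(\lambda^{-1}).$$
For $P\in\calP_l$, let $u_P$ be the sum of the $b_i$ with $q_{il}<q(P)$. It follows that
\begin{equation}\label{E:raw}
\sum_{i\in I}b_i\log|p_i|=\sum_{l=1}^k\bigl(\Gamma_{P_l}(z_l)+(u_{P_l}-v_{P_l})\log z_l\bigr)+\kappa_\pi+O(\lambda^{-1}),
\end{equation}
where $\kappa_\pi$ does not depend on $z$ and has size $O(\log\lambda)$.

We first remove the unwanted terms in $\log z_l$. For $P\in\calP_l$, let
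$$\varphi_P:=\log\bigl(y_{l+1}+\lambda^{1/2-q(P)}y_l\bigr)-\log y_{l+1}.$$
In the region of $\pi$, up to $O(\lambda^{-1/2})$, this is $0$ if $q(P)>q(P_l)$. Otherwise it is $\log z_l$ plus a constant of size $O(\log\lambda)$. For each $l$, solve the triangular system
$$\sum_{P'\in\calP_l,\ q(P')\leq q(P)}b'_{P'}=v_P-u_P,\qquad P\in\calP_l .$$
Adding all the $b'_P\varphi_P$ to~\eqref{E:raw} gives $\sum_l\Gamma_{P_l}(z_l)+\kappa'_\pi+O(\lambda^{-1/2})$, with constants $\kappa'_\pi=O(\log\lambda)$.

We now adjust these constants. Put $Q_l(\pi)=q(P_l)+\dotsb+q(P_k)$, so that $y_l$ has order $\lambda^{Q_l(\pi)}$ in the region of $\pi$. Write $\pi\preceq\pi'$ if $Q_l(\pi)\leq Q_l(\pi')$ for all $l$. This is a partial order, since the numbers $Q_l(\pi)$ determine $\pi$. Define
$$\chi_{\pi'}:=\frac{\log(2+\ell_{\pi'})-\log(1+\ell_{\pi'})}{\log2},\qquad \ell_{\pi'}:=\sum_{l=1}^k\lambda^{-Q_l(\pi')-1/2}y_l .$$
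In the region of $\pi$, up to $O(\lambda^{-1/2})$, we have $\chi_{\pi'}=1$ if $\pi\preceq\pi'$, and $\chi_{\pi'}=0$ otherwise. The system $\sum_{\pi'\succeq\pi}b''_{\pi'}=-c_\pi-\kappa'_\pi$ is unitriangular, and its solution has size $O(\log\lambda)$. Adding all the $b''_{\pi'}\chi_{\pi'}$, we obtain a map $\Phi$ such that, in the region of every box,
$$\Phi=\sum_{l=1}^k\Gamma_{P_l}(z_l)-c_\pi+O(\lambda^{-1/2}\log\lambda).$$
By persistence, $\Phi$ has at least $\sum N_\pi$ non degenerate zeros for large $\lambda$.

The corrections use at most $kHr+2(Hr)^k$ affine functions besides the $y_j$, all positive on $\R^k_{>0}$. List the signed indices first, and complete the list to $n$ functions by positive ones with weight $0$. Then $\Phi$ has the form~\eqref{E:Phi}, and Proposition~\ref{P:gale} applies.
\end{proof}

\section{Exponential curves and lower bounds}

\subsection{Exponential curves}

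Fix integers $1\leq g_0<r$ and a small $\epsilon>0$. For $g=1,\dotsc,r$, put
$$\alpha_g:=\epsilon\bigl(g_0+\tfrac12-g\bigr),\qquad\delta_g:=\frac{\epsilon g}{4r}.$$
For $g<g'$, we have
\begin{equation}\label{E:angles}
\begin{gathered}
\alpha_{g'}<\alpha_g,\qquad\delta_g<\delta_{g'},\\
\alpha_{g'}<\delta_g\iff g'>g_0,\qquad\delta_{g'}<\alpha_g\iff g\leq g_0 .
\end{gathered}
\end{equation}
Write $\e(\theta)=(\cos\theta,\sin\theta)$. For $h\in\Z/3$, define
$$a_{g,h}:=\e(2\pi h/3+\alpha_g),\qquad d_{g,h}:=-\e(2\pi h/3+\delta_g).$$
For each $g$, these six vectors are close to the vertices of a regular hexagon, and the neighbours of $a_{g,h}$ are $d_{g,h-1}$ and $d_{g,h+1}$. To the six sides we attach the curves
$$E^1_{g,h}(s):=e^sa_{g,h}-s\,d_{g,h-1},\qquad E^2_{g,h}(s):=e^sa_{g,h}-s\,d_{g,h+1}\qquad(s\in\R).$$

\begin{lemma}\label{L:hexagon}
Let $\epsilon$ be small enough. For all $g<g'$ and $h,h'\in\Z/3$, there is $c\in\R^2$ such that
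\begin{equation}\label{E:pair}
E^1_{g,h}(s)+E^2_{g',h'}(t)=c
\end{equation}
has at least four non degenerate solutions, and at least five if $h'=h+2$ and $g\leq g_0<g'$.
\end{lemma}

\begin{proof}
By rotation, we may take $h=0$. Write the two curves as $e^sa-sd$ and $e^ta'-td'$. The arguments of $a$ and $d$ are $\alpha_g$ and $\pi/3+\delta_g$.

If $h'=0$, the arguments of $a'$ and $d'$ are $\alpha_{g'}$ and $-\pi/3+\delta_{g'}$, and we choose $\theta\in(\alpha_{g'},\alpha_g)$. If $h'=1$, they are $2\pi/3+\alpha_{g'}$ and $\pi/3+\delta_{g'}$, and we choose $\theta\in(\pi/3+\delta_g,\pi/3+\delta_{g'})$. In both cases, any $u\in\{a,d\}$ and $u'\in\{a',d'\}$ form a basis in which $\e(\theta)$ has positive coordinates. Take $c=S\,\e(\theta)$ with $S\to+\infty$. Substitute $s=\log(Sx)$ if $u=a$, and $s=-Sx$ if $u=d$. Express $t$ by a variable $x'$ in the same way. After division by $S$, equation~\eqref{E:pair} tends to $xu+x'u'=\e(\theta)$, in the $C^1$ sense on compact subsets of $\R_{>0}^2$. This gives four non degenerate solutions, distinguished by the signs of $s$ and $t$.

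If $h'=2$, we have
$$a=\e(\alpha_g),\quad -d'=\e(\delta_{g'}),\quad a'=\e(-\tfrac{2\pi}3+\alpha_{g'}),\quad -d=\e(-\tfrac{2\pi}3+\delta_g).$$
Hence $-d=\mu_1a+u_1a'$ and $-d'=u_2a+\mu_2a'$, where $u_1,u_2\to1$ and $\mu_1,\mu_2\to0$ as $\epsilon\to0$. By~\eqref{E:angles}, $\mu_1>0$ if $g'>g_0$, and $\mu_2>0$ if $g\leq g_0$. Since $g<g'$, at least one of these two cases occurs. For $c=3a+c'a'$, equation~\eqref{E:pair} reads
$$e^s+\mu_1s+u_2t=3,\qquad e^t+u_1s+\mu_2t=c'.$$
The first equation gives $t=\tau(s):=(3-e^s-\mu_1s)/u_2$, and the second becomes
$$f(s):=e^{\tau(s)}+u_1s+\mu_2\tau(s)=c'.$$
For $\epsilon=0$, we have $f(s)=\exp(3-e^s)+s$, so that
$$f(-20)<1,\qquad f(0)>7,\qquad f(2)<2.1,\qquad f(4)>4 .$$
Thus, for small $\epsilon$, the signs of $f-3$ at these four points are $-,+,-,+$. If $\mu_1>0$, then $f(s)\to+\infty$ as $s\to-\infty$, which gives one more change of sign. If $\mu_2>0$, then $f(s)\to-\infty$ as $s\to+\infty$, which gives another. We take for $c'$ a regular value of $f$ close to $3$.
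\end{proof}

We fix such an $\epsilon$, the vectors $c$, and the solutions given by the lemma. There are finitely many equations~\eqref{E:pair}. So there are a compact interval $J$ and $\eta>0$ such that all these solutions persist in $J\times J$ under any perturbation of $C^1$ norm less than $3\eta$ on $J\times J$.

\subsection{Constructions}

In this subsection, weights and curves take their values in $\R^2$. We say that a curve $\Gamma$ {\it runs $\nu$ times along} $E$ if there are one vector $\kappa$ and diffeomorphisms $\phi_1,\dotsc,\phi_\nu$ from $J$ onto disjoint intervals in the domain of $\Gamma$, such that each $\Gamma\circ\phi_j-\kappa-E$ has $C^1$ norm less than $\eta$ on $J$.

For $A,d\in\R^2$, put
$$V_{A,d}(s):=A\log(1+e^s)+d\log(1+e^{-s}).$$
If $K\to+\infty$ and $A-Ka$ stays bounded, then in the $C^1$ norm on $J$,
\begin{equation}\label{E:limit}
V_{A,d}(s-\log K)-d\log K\longrightarrow e^sa-sd .
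\end{equation}
In the next two lemmas, the floor $g$ is fixed and is dropped from the notation.

\begin{lemma}\label{L:unsigned}
For every $m\geq0$, there is a family of $12m+3$ weights with the following property. For each $l\in\{1,2\}$, it can be split into three packets $P$, indexed by $h\in\Z/3$ and equipped with vectors $v_P$ and negative poles, so that the curve of the $h$-th packet runs $2m$ times along $E^l_h$.
\end{lemma}

\begin{proof}
Given vectors $A_1,\dotsc,A_m$, $d$ and $w$, consider the sequence $b_1,\dotsc,b_{4m+1}$ made of the blocks
\begin{equation}\label{E:block}
A_j+d,\quad-2A_j,\quad A_j+d,\quad-2d\qquad(j=1,\dotsc,m),
\end{equation}
followed by $w$. With $v_P=-d$ and the poles $-e^{iT}$, its curve is
$$\Gamma(e^s)=-sd+\sum_{i=1}^{4m+1}b_i\log(1+e^{s-iT}).$$
Replacing $\log(1+e^x)$ by $\max(0,x)$ gives a polygonal path with corners at $s=iT$. Its successive velocities are
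$$-d,\ A_1,\ -A_1,\ d,\ -d,\ A_2,\ -A_2,\ d,\ -d,\ \dotsc$$
So it passes through the same point $-Td$ at $s=iT$ for every odd $i<4m$. As $T\to+\infty$, it follows that
$$\Gamma(e^{(4j-3)T+s})+Td\to V_{A_j,d}(s),\qquad\Gamma(e^{(4j-1)T-s})+Td\to V_{A_j,d}(s),$$
in the $C^1$ sense on compact sets. Suppose that all the $A_j-Ka$ are bounded independently of $K$. By~\eqref{E:limit}, taking first $K$ and then $T$ large, $\Gamma$ runs $2m$ times along $e^sa-sd$.

Now put $A_{h,j}:=Ka_h+j(d_{h-1}-d_{h+1})$ for $j=1,\dotsc,m+1$. Then
$$B_{h,j}:=A_{h,j}+d_{h-1}=A_{h,j+1}+d_{h+1}\qquad(j=1,\dotsc,m).$$
Our family contains, for each $h$, two copies of each $B_{h,j}$, one copy of each $-2A_{h,j}$, and $m$ copies of $-2d_h$. For $l=1$, the $h$-th packet consists of the blocks
$$B_{h,j},\quad-2A_{h,j},\quad B_{h,j},\quad-2d_{h-1}\qquad(j=1,\dotsc,m),$$
followed by $-2A_{h,m+1}$. For $l=2$, it consists of the blocks
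$$B_{h,j},\quad-2A_{h,j+1},\quad B_{h,j},\quad-2d_{h+1}\qquad(j=1,\dotsc,m),$$
followed by $-2A_{h,1}$. In both cases every member of the family is used once, and the blocks have the form~\eqref{E:block} with the required $a$ and $d$.
\end{proof}

Positive poles allow the same number of runs with half as many weights. This accounts for the term $R$ in $n+R$.

\begin{lemma}\label{L:signed}
For every $m'\geq1$, there is a family of $6m'$ weights, taking at most nine distinct values, with the following property. For each $l\in\{1,2\}$, it can be split into three packets $P$, equipped with vectors $v_P$ and positive poles, so that the curve of the $h$-th packet runs $2m'$ times along $E^l_h$.
\end{lemma}

\begin{proof}
Let $C(z)$ be the square of the Chebyshev polynomial of degree $m'$, evaluated at $z-1$. It has $m'$ double roots in $(0,2)$. The polynomial $1-C$ has $m'-1$ double roots in $(0,2)$ and simple roots at $0$ and $2$. All these roots cut $(0,2)$ into $2m'$ intervals, each mapped diffeomorphically onto $(0,1)$ by $C$. On each interval, the substitution $C(z)=1/(1+e^s)$ gives
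$$-A\log|C(z)|-d\log|1-C(z)|=V_{A,d}(s).$$
Up to a constant, the left side is the curve of a packet with $v_P=-d$, whose weights are $m'$ copies of $-2A$, $m'-1$ copies of $-2d$, and one copy of $-d$. Take $A=Ka_h$ with $K$ large, and take $d=d_{h-1}$ for $l=1$ and $d=d_{h+1}$ for $l=2$. As $h$ varies, both choices use the same family of weights. We conclude by~\eqref{E:limit}.
\end{proof}

The last lemma will be used for the variables $z_3,\dotsc,z_k$.

\begin{lemma}\label{L:extra}
Let $b_1,\dotsc,b_\nu\in\R^2$ and $\rho>0$. There are negative poles $t_i$, real numbers $\beta_i$ and $\theta$, and a vector $b^*$, such that the equation
$$\sum_{i=1}^\nu\beta_i\log|1-z/t_i|=\theta$$
has $\nu-1$ simple positive solutions at which $\sum b_i\log|1-z/t_i|$ is at distance less than $\rho$ from $b^*$. If the $b_i$ are all equal, the same holds with positive poles and $2\nu$ solutions.
\end{lemma}

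\begin{proof}
Take $t_i=-i$, and an interval of $\R_{>0}$ so short that $\sum b_i\log(1+z/i)$ varies by less than $\rho$ on it. The functions $\log(1+z/i)$ are linearly independent on this interval, since their derivatives have distinct poles. So it contains $\nu$ points at which their matrix of values is invertible. Choose the $\beta_i$ so that the sum takes the values $1$ and $-1$ alternately at these points, and choose a regular value $\theta\in(-1,1)$.

If the $b_i$ are equal, take $t_i=i$, $\beta_i=1$, $\theta$ negative and large, and $b^*=\theta b_1$. There are two simple solutions near each pole.
\end{proof}

\subsection{Lower bounds}

\begin{thm}\label{T:main}
Let $r\geq k\geq2$, $1\leq g_0<r$ and $m,m'\geq0$ be integers, and put $C_0=3r+10kr+2(10r)^k$. If $n\geq r(12m+6m')+C_0$ and $6rm'\leq R\leq n$, then
$$\Xi_{n,k}(R)\geq2^{n-R}\bigl(12(m+m')\bigr)^k\left(\binom rk+\frac{g_0}{12}\binom{r-g_0}{k-1}\right).$$
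\end{thm}

\begin{proof}
Put $M=12(m+m')$. We construct a pattern with $H=10$.

{\it The first two partitions.} On each floor, put the family of Lemma~\ref{L:unsigned} and, if $m'\geq1$, that of Lemma~\ref{L:signed}. Denote these plane weights by $b^0_i$. The two lemmas provide $\calP_1$ and $\calP_2$, with their poles, plane vectors $v^0_P$ and plane curves $\Gamma^0_P$.

Let $P_1\in\calP_1$ and $P_2\in\calP_2$ be on floors $g_1<g_2$. On the product of a run of $\Gamma^0_{P_1}$ and a run of $\Gamma^0_{P_2}$, their sum is within $2\eta$ of the left side of~\eqref{E:pair}, up to a translation which is the same for all runs. Hence there is $c^0$ such that
\begin{equation}\label{E:plane}
\Gamma^0_{P_1}(z_1)+\Gamma^0_{P_2}(z_2)=c^0+\xi
\end{equation}
has, for each pair of runs and each constant $\xi$ with $\|\xi\|<\eta$, the four or five non degenerate solutions of Lemma~\ref{L:hexagon}. Denote by $N^0(P_1,P_2)$ the number of solutions so obtained. Along each $E^l_{g,h}$ there are $2m+2m'=M/6$ runs in total. Among the nine pairs $(h,h')$, three satisfy $h'=h+2$. Summing over the packets on floors $g_1$ and $g_2$, we get
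\begin{equation}\label{E:count}
\sum_{P_1,P_2}N^0(P_1,P_2)=
\begin{cases}
39\,(M/6)^2=\frac{13}{12}M^2&\text{if }g_1\leq g_0<g_2,\\[2pt]
36\,(M/6)^2=M^2&\text{otherwise.}
\end{cases}
\end{equation}

{\it The other partitions.} We use the same packets and poles for all $l\geq3$, with $v_P=0$. On each floor, the indices of Lemma~\ref{L:unsigned} form one packet, to which we apply the first part of Lemma~\ref{L:extra}. The indices of Lemma~\ref{L:signed} are grouped by the value of $b_i^0$ into at most nine packets, to which we apply the second part. In both cases we take $\rho=\eta/k$. This gives the poles and a number $\beta_i$ for every index. For each of these packets, it gives a number $\theta_P$, a vector $b_P^*$ and a set $S_P$ of simple solutions. On every floor,
\begin{equation}\label{E:count2}
\sum_P|S_P|=12m+2+12m'\geq M .
\end{equation}

{\it The weights.} For a large parameter $\Lambda$ and an index $i$ on floor $g$, put
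$$b_i:=\bigl(b_i^0,\ (3\Lambda)^g\beta_i,\ (4\Lambda)^g\beta_i,\ \dotsc,\ (k\Lambda)^g\beta_i\bigr)\in\R^k .$$
For $l=1,2$, put $v_P=(v_P^0,0,\dotsc,0)$. For any $l$, the curve of a packet $P\in\calP_l$ on floor $g$ is then
$$\Gamma_P=\bigl(\Gamma_P^0,\ (3\Lambda)^g\psi_P,\ \dotsc,\ (k\Lambda)^g\psi_P\bigr),\qquad\psi_P(z):=\sum_{i\in P}\beta_i\log|1-z/t_{il}|,$$
where $\Gamma^0_P$ and $\psi_P$ do not depend on $\Lambda$.

Consider a box $\pi=(P_1,\dotsc,P_k)$ with floors $g_1<\dotsb<g_k$. Choose $c_\pi$ so that~\eqref{E:box} becomes
\begin{gather}
\Gamma^0_{P_1}(z_1)+\Gamma^0_{P_2}(z_2)=c^0-\sum_{l\geq3}\bigl(\Gamma^0_{P_l}(z_l)-b^*_{P_l}\bigr),\label{E:first}\\
\sum_{l\geq3}(j\Lambda)^{g_l}\bigl(\psi_{P_l}(z_l)-\theta_{P_l}\bigr)=-\sum_{l\leq2}(j\Lambda)^{g_l}\psi_{P_l}(z_l),\quad j=3,\dotsc,k.\label{E:last}
\end{gather}
The matrix $(j^{g_l})_{3\leq j,l\leq k}$ is invertible by Descartes' rule. Multiply~\eqref{E:last} by its inverse and divide the $l$-th equation by $\Lambda^{g_l}$. Since $g_l>g_2$, we obtain the equivalent equations
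$$\psi_{P_l}(z_l)-\theta_{P_l}=O(\Lambda^{-1}),\qquad l=3,\dotsc,k,$$
the error being in the $C^1$ norm on compact sets avoiding the poles.

In the limit $\Lambda=\infty$, we may take any $z_l\in S_{P_l}$ for $l\geq3$, and~\eqref{E:first} is then an instance of~\eqref{E:plane}. The Jacobian matrix of the limit system is block triangular, with invertible diagonal blocks at the resulting solutions. By persistence, for $\Lambda$ large, we may take
$$N_\pi=N^0(P_1,P_2)\prod_{l\geq3}|S_{P_l}|$$
for every box.

Among the $\binom rk$ increasing sequences of floors, $g_0\binom{r-g_0}{k-1}$ satisfy $g_1\leq g_0<g_2$. The pattern has $r(12m+3+6m')$ indices, of which $6rm'$ are signed. The theorem now follows from \eqref{E:count}, \eqref{E:count2} and Proposition~\ref{P:glue}.
\end{proof}

\begin{proof}[Proof of Theorem B (2)]
Fix a multiple $r$ of $k$, and take $g_0=r/k$. For $n\geq C_0$ and $0\leq R\leq n$, put
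$$m'=\left\lfloor\frac{\min(R,n-C_0)}{6r}\right\rfloor,\qquad m=\left\lfloor\frac{n-C_0-6rm'}{12r}\right\rfloor .$$
The hypotheses of Theorem~\ref{T:main} hold, and $12r(m+m')\geq n+R-2C_0-18r$. Therefore
$$\liminf_{n\to\infty}\ \min_{0\leq R\leq n}\frac{\Xi_{n,k}(R)}{D_{n,k}(R)}\ \geq\ \frac{k!}{r^k}\left(\binom rk+\frac r{12k}\binom{r-r/k}{k-1}\right).$$
The right side tends to $\gamma_k$ as $r\to\infty$.
\end{proof}

It remains to prove the first part of Theorem B.

\begin{prop}\label{P:patch}
For $n,k\geq1$ and $0\leq R\leq n$, we have $\Xi_{n,k}(R)\geq D_{n,k}(R)$.
\end{prop}

\begin{proof}
By \cite[Definition 5.1 and Section 5.3]{Bi2}, there are vectors $v_1,\dotsc,v_{n+k}\in\R^n$ and numbers $y_1<\dotsb<y_n$ with the following property. For every subset $K=\{j_1<\dotsb<j_n\}$ of $\{1,\dotsc,n+k\}$, the $v_j$ with $j\in K$ form a basis, and the vector $X_K$ defined by $\langle X_K,v_{j_l}\rangle=y_l$ satisfies $\langle X_K,v_1\rangle<\dotsb<\langle X_K,v_{n+k}\rangle$. In particular, the $X_K$ are distinct.

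This property is open, and it is preserved when all the $v_j$ are multiplied by the same positive number. So we may assume that $v_j\in\Z^n$ is congruent modulo $2$ to the $j$-th basis vector for $j\leq R$ and to $0$ for $j>R$, and that the points $w_i=v_1+\dotsb+v_i$, $i=0,\dotsc,n+k$, are distinct. They form a support of rank $R$ modulo $2$. As in~\cite{Bi2}, consider the system
$$\sum_{i=0}^{n+k}(-1)^i\,t^{-iy_l}x^{w_i}=0,\qquad l=1,\dotsc,n .$$
After the substitution $x=t^{X_K}z$, the smallest power of $t$ in the $l$-th equation occurs exactly for $i=j_l-1$ and $i=j_l$. As $t\to0^+$, the normalized system thus tends to one equivalent to $z^{v_j}=1$, $j\in K$. Writing $F=\{1,\dotsc,R\}$, this has $2^{n-|K\cap F|}$ non degenerate solutions in $\{\pm1\}^n$. They persist for small $t>0$, and different sets $K$ give different solutions. Finally,
$$\sum_K2^{n-|K\cap F|}=2^{n-R}\sum_{G\subset F}\#\{K:K\cap G=\emptyset\}=D_{n,k}(R).\qedhere$$
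\end{proof}

\end{document}
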